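\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\defemp}{\textit}
\newcommand{\zfc}{\textnormal{ZFC}}
\newcommand{\dom}{\textnormal{Dom}}
\newcommand{\cf}{\textnormal{cf}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\res}{\restriction}

\title{Lower Bounds for Dominating Families and Ultrafilter Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa \ge \aleph_2$.
We show that a family which dominates all functions
from $\kappa$ to $\omega$ has size $2^\kappa$,
provided that $2^\kappa < \kappa^{+\omega}$
or that there is no inner model with a measurable cardinal.
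The continuum may be larger than $\kappa$.
The same holds for functions into a regular cardinal $\mu$
when $\kappa \ge (2^{<\mu})^{++}$.
We then turn to $\omega_1$.
We show in $\zfc$ that if $n < \omega$ and a uniform ultrafilter
on $\omega_1$ is generated by $\aleph_n < 2^{\aleph_1}$ sets,
then $n = 2$ and $2^{\aleph_0} = 2^{\aleph_1} = \aleph_3$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\mu \le \kappa$ be infinite cardinals with $\mu$ regular.
For $f, g : \kappa \to \mu$, say that $g$ \defemp{dominates} $f$ iff
$(\forall u < \kappa)\, f(u) \le g(u)$.
Let $\mf{d}(\kappa,\mu)$ be the least size of a family
$\mc{F} \subseteq {^\kappa \mu}$ such that each function in
${^\kappa \mu}$ is dominated by a member of $\mc{F}$.
\end{definition}

\begin{definition}
Let $\mf{u}(\omega_1)$ be the least size of a base for a
uniform ultrafilter on $\omega_1$.
The \defemp{reaping number} $\mf{r}$ is the least size of a family
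$\mc{R}$ of infinite subsets of $\omega$ such that each function
from $\omega$ to $2$ is constant on a member of $\mc{R}$.
\end{definition}

\begin{definition}
A cardinal $\lambda > \kappa$ is \defemp{$\kappa$-covered} iff
$\cf \langle [\lambda]^{\le \kappa}, \subseteq \rangle = \lambda$.
\end{definition}

Each of $\kappa^+, \kappa^{++}, \kappa^{+++}, \ldots$
is $\kappa$-covered.
If there is no inner model with a measurable cardinal and
$\kappa \ge \aleph_1$, then every $\lambda$ of cofinality greater than
$\kappa$ is $\kappa$-covered.
This is because the core model $K$ satisfies GCH and each uncountable
set of ordinals is contained in a set in $K$ of the same size
\cite{DJ}.

Hathaway \cite{Hathaway} computed the norms of several
challenge-response relations by encoding information into a challenge
so that it can be recovered from any response.
For the domination of arbitrary functions, his encoding gives
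$\mf{d}(2^{\aleph_0},\omega) = 2^{2^{\aleph_0}}$.
It uses one coordinate for each real.
The hard question is whether
$$\mf{d}(\kappa,\omega) = 2^\kappa$$
remains true when $\aleph_1 \le \kappa < 2^{\aleph_0}$.
For $\kappa = \aleph_1$ this is a problem of Jech and Prikry \cite{JP}.

Our main result (Theorem~\ref{main}) says that if
$\kappa \ge (2^{<\mu})^{++}$ and $\lambda$ is $\kappa$-covered, then
$$\mf{d}(\kappa,\mu) \le \lambda \Rightarrow 2^\kappa \le \lambda.$$
In particular, for every $\kappa \ge \aleph_2$, $\zfc$ proves
$$\mf{d}(\kappa,\omega) \ge \min \{ 2^\kappa, \kappa^{+\omega+1} \},$$
and if there is no inner model with a measurable cardinal, then
$\mf{d}(\kappa,\omega) = 2^\kappa$.
In place of encoding one real, we take a long sequence of reals,
each new over the earlier ones.
A small dominating family would let us improve a prediction of this
sequence more times than there is room for.

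Our second result concerns Kunen's problem from the 1970s, which asks
whether $\mf{u}(\omega_1) < 2^{\aleph_1}$ is consistent
(see \cite{RSsmall} and \cite{BMS}).
We will show (Theorem~\ref{omegaone}) that if $\lambda \ge \aleph_3$
is $\aleph_1$-covered, then
$$\mf{u}(\omega_1) \le \lambda \Rightarrow 2^{\aleph_1} \le \lambda.$$
Hence if $\mf{u}(\omega_1) < \aleph_\omega$, the only way to have
$\mf{u}(\omega_1) < 2^{\aleph_1}$ is
$$\mf{u}(\omega_1) = \aleph_2 \quad \mbox{and} \quad
2^{\aleph_0} = 2^{\aleph_1} = \aleph_3.$$
If there is no inner model with a measurable cardinal, then
$2^{\aleph_1} \le \mf{u}(\omega_1)^+$ in all cases.
The same statements hold with
$\max \{ \mf{d}(\omega_1,\omega), \mf{r} \}$ in place of
$\mf{u}(\omega_1)$.

We do not decide whether the exceptional configuration can occur,
and we do not know whether the covering hypotheses can be removed.

\section{Related Results}

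The equality $\mf{d}(\kappa,\mu) = 2^\kappa$ is known when
$\kappa^\mu = \kappa$.
It follows from the existence of large independent families, and
\cite{HathawayLower} proves it by encoding.
Van der Vlugt \cite{Vlugt} proved it for inaccessible $\kappa > \mu$.
In both cases $\kappa \ge 2^\mu$.
The case of a real-valued measurable continuum was treated by
Szyma\'nski (see the discussion in \cite{HathawayLower}).
Jech and Prikry \cite{JP} obtained
$\mf{d}(\omega_1,\omega) = 2^{\aleph_1}$ from assumptions on cardinal
arithmetic, such as
$2^{\aleph_0} < \min \{ 2^{\aleph_1}, \aleph_{\omega_1} \}$.
Their method is essentially the one in Section~3, which passes from a
bound on $2^\mu$ to a bound on $2^\kappa$.
Our contribution is the bound on $2^\mu$.

Brendle \cite[Question 16]{Brendle} asked whether
$\mf{d}(\kappa,\mu) < 2^\kappa$ is consistent for some
$\kappa > \mu$ with $\kappa \ge 2^{<\mu}$.
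We show that once $\kappa \ge (2^{<\mu})^{++}$,
this requires an inner model with a measurable cardinal.
Hayashi \cite[Question 2]{Hayashi} asked whether large cardinals are
needed to make the dominating number of a singular $\kappa$ of
countable cofinality less than $2^\kappa$.
Corollary~\ref{singular} shows that they are.

Raghavan and Shelah \cite{RSsmall} used large cardinals to get uniform
ultrafilters with small bases on $\aleph_{\omega+1}$ and on a weakly
inaccessible continuum.
In the other direction, they showed that the dominating number of a
regular cardinal above $\beth_\omega$ is at most its reaping number
\cite{RStwo}.
Benhamou, Moore, and Serafin \cite{BMS} studied the analogue of
Kunen's problem for Tukey types.

Some ingredients of our proofs are borrowed.
The first step of Proposition~\ref{ultrathin} uses the descending
sequence of clubs from Cummings and Shelah \cite{Cummings}, in the way
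it is used in \cite{RStwo}.
The second step adapts the familiar proof that an ultrafilter on
$\omega$ with fewer than $\mf{d}$ generators is a P-point.
Predicting a sequence by discarding the hypotheses which its past
refutes is an old idea; compare Hardin and Taylor \cite{HT}.
The parity coloring in Section~7 is the one which shows that Silver
forcing adds a splitting real.
For cardinal characteristics in general, see \cite{Blass}.

\section{Models and Slaloms}

From now on, $\chi$ is a regular cardinal much larger than everything
under discussion, and $<_\chi$ is a wellordering of $H(\chi)$.
When applied to objects other than ordinals, the word ``least'' refers
to $<_\chi$.

\begin{definition}
A \defemp{$\lambda$-model} is an
$M \prec \langle H(\chi), \in, <_\chi \rangle$ such that
$|M| = \lambda$ and $\lambda + 1 \subseteq M$.
A set $Z$ is \defemp{small in $M$} iff $Z \in M$ and $|Z| \le \lambda$.
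\end{definition}

A set which is small in $M$ is a subset of $M$.
So if $\mf{d}(\kappa,\mu) \le \lambda$ and $\kappa \le \lambda$,
then every function from $\kappa$ to $\mu$ is dominated by one in $M$.
Similarly, if $\lambda$ is $\kappa$-covered, then every
$\lambda$-model $M$ has the following property:
\begin{itemize}
\item[$(\mathrm{C}_\kappa)$]
If $Z$ is small in $M$, then each member of $[Z]^{\le \kappa}$ is
contained in a member of $[Z]^{\le \kappa} \cap M$.
\end{itemize}

We also note that $\cf(\mf{d}(\kappa,\mu)) > \kappa$.
Indeed, suppose we are given families $\mc{F}_i$ for $i < \kappa$,
each of size less than $\mf{d}(\kappa,\mu)$.
Split $\kappa$ into $\kappa$ pieces of size $\kappa$, and on the $i$-th
piece choose a function which no member of $\mc{F}_i$ dominates.
The result is dominated by no member of $\bigcup_i \mc{F}_i$.

\begin{lemma}
\label{unbounded}
For each ordinal $\nu \le \kappa$ there is a sequence
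$\langle f^\nu_\beta : \beta < \nu \rangle$ in ${^\kappa \mu}$ such that
each $g \in {^\kappa \mu}$ dominates $f^\nu_\beta$ for fewer than $\mu$
many $\beta$.
\end{lemma}
\begin{proof}
We use induction on $\nu$.
At a successor step, append any function.
If $\nu$ is a limit, fix an increasing sequence
$\langle \nu_i : i < \cf(\nu) \rangle$ cofinal in $\nu$, and identify
the domain $\kappa$ with $(\cf(\nu) \times \kappa) \cup \{ * \}$.
Let $f^\nu_\beta(i,v) := f^{\nu_i}_\beta(v)$ if $\beta < \nu_i$.
If $\cf(\nu) = \mu$, let $f^\nu_\beta(*)$ be the least $i$ such that
$\beta < \nu_i$.
Let all other values be $0$.

Suppose that $W \subseteq \nu$ has size $\mu$ and $g$ dominates
$f^\nu_\beta$ for all $\beta \in W$.
By induction, $|W \cap \nu_i| < \mu$ for each $i$.
Since $\mu$ is regular, this implies $\cf(\nu) = \mu$.
But then $W \subseteq \nu_{g(*)}$, a contradiction.
\end{proof}

\begin{lemma}[Slalom Lemma]
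\label{slalom}
Let $\lambda \ge \mf{d}(\kappa,\mu)$ be $\kappa$-covered, let $M$ be a
$\lambda$-model, and let $Z$ be small in $M$.
For each $h : \kappa \to Z$ there is an $H : \kappa \to [Z]^{<\mu}$ in
$M$ such that
$$(\forall u < \kappa)\, h(u) \in H(u).$$
\end{lemma}
\begin{proof}
By $(\mathrm{C}_\kappa)$ we may assume $Z = \kappa$.
Fix a sequence $\langle f_\beta : \beta < \kappa \rangle \in M$ as in
Lemma~\ref{unbounded}.
Let $g \in M$ dominate the function
$(u,v) \mapsto f_{h(u)}(v)$ on $\kappa \times \kappa$.
Put
$$H(u) := \{ \beta < \kappa :
(\forall v < \kappa)\, f_\beta(v) \le g(u,v) \}. \qedhere$$
\end{proof}

\begin{lemma}
\label{stepup}
Let $\lambda \ge \mf{d}(\kappa,\mu)$ be $\kappa$-covered.
If $2^\mu \le \lambda$, then $2^\kappa \le \lambda$.
\end{lemma}
\begin{proof}
Fix a $\lambda$-model $M$.
By the Slalom Lemma, the range of any $h : \mu \to \lambda$ is contained
in some $W \in M$ of size at most $\mu$.
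The set ${^\mu W}$ is small in $M$, so $h \in M$.
Thus $\lambda^\mu = \lambda$.

Suppose that $2^\kappa > \lambda$, and let $\theta \le \kappa$ be the
least cardinal such that $2^\theta > \lambda$.
Then ${^{<\theta} 2}$ is small in $M$.
Since $2^\theta = (2^{<\theta})^{\cf(\theta)}$, we have
$\cf(\theta) > \mu$.
Given $b \in {^\theta 2}$, use the Slalom Lemma to get $H \in M$ with
$|H(u)| < \mu$ and $b \res u \in H(u)$ for all $u < \theta$.
Any $\mu$ distinct members of ${^\theta 2}$ have distinct restrictions
to a single $u < \theta$.
Hence the set
$$\{ b' \in {^\theta 2} : (\forall u < \theta)\, b' \res u \in H(u) \}$$
has size less than $\mu$.
It is therefore small in $M$, and $b \in M$.
We have shown ${^\theta 2} \subseteq M$, a contradiction.
\end{proof}

\section{Predictors}

In this section we fix regular cardinals $\mu \le \tau$, a cardinal
$\kappa \ge \tau$, and a $\kappa$-covered $\lambda$ such that
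$$\mf{d}(\kappa,\mu) \le \lambda < 2^\mu.$$
Let $M$ be the union of a chain
$\langle M_i : i < \kappa^+ \rangle$ of $\lambda$-models with
$M_i \in M_j$ for $i < j$.
Then $M$ is a $\lambda$-model.
A subset of $M$ of size at most $\kappa$ is contained in some $M_i$,
which is small in $M$.
So by $(\mathrm{C}_\kappa)$, each such subset is contained in a member
of $M$ of size at most $\kappa$.

Let $X := {^\mu 2}$.
Since $|X| > |M|$, we can define $x : \tau \to X$ by recursion so that
\begin{equation}
\label{free}
x(u) \not= F(x \res u)
\mbox{ for all } u < \tau
\mbox{ and all } F : {^{<\tau} X} \to X \mbox{ in } M.
\end{equation}
No function in $M$ ever guesses the next term of $x$.
However, a function in $M$ may correctly rule out some of the ways in
which the next term could begin.

\begin{definition}
A \defemp{predictor} is a function
$\Phi : {^{<\tau} X} \to \mc{P}({^{<\mu} 2})$.
Given $s \in {^{\le \tau} X}$ and $v \in \dom(s)$, we say that $\Phi$
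\defemp{errs on $s$ at $v$} iff some member of $\Phi(s \res v)$ is an
initial segment of $s(v)$.
We call $\Phi$ \defemp{sound} iff it never errs on $x$.
\end{definition}

The predictor with constant value $\emptyset$ is sound.
The next lemma uses domination to improve any sound predictor.
What gets dominated is the level at which a wrong guess leaves the
initial segments of $x(u)$, as with the function Exit of
\cite{Hathaway}.

\begin{lemma}
\label{improve}
For each sound $\Phi \in M$ there is a sound $\Phi^+ \in M$ such that
$$(\forall u < \tau)\, \Phi(x \res u) \subsetneq \Phi^+(x \res u).$$
\end{lemma}
\begin{proof}
For $s \in {^{<\tau} X}$, let $F(s)$ be the least member of $X$ with no
initial segment in $\Phi(s)$, or the zero sequence if there is none.
Then $F \in M$.
Since $\Phi$ is sound, the first case applies whenever $s = x \res u$.
By (\ref{free}), for each $u < \tau$ there is an $f(u) < \mu$ such that
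$$F(x \res u) \res f(u) \not= x(u) \res f(u).$$
Let $g : \tau \to \mu$ be a function in $M$ which dominates $f$.
For $s$ of length $u$, put
$$\Phi^+(s) := \Phi(s) \cup \{ F(s) \res g(u) \}.$$
When $s = x \res u$, the node we have added is not in $\Phi(s)$ and is
not an initial segment of $x(u)$.
\end{proof}

A set of sound predictors from $M$ need not belong to $M$, and a set in
$M$ which covers it may contain unsound predictors.
The next lemma gets around this by using the past of $x$ to remove the
unsound ones.

\begin{lemma}
\label{merge}
Let $\mc{S} \subseteq M$ be a set of at most $\kappa$ sound predictors.
There is a sound $\Psi \in M$ such that for each $\Phi \in \mc{S}$,
$$\Phi(x \res u) \subseteq \Psi(x \res u)
\mbox{ for all sufficiently large } u < \tau.$$
\end{lemma}
\begin{proof}
Fix a sequence $\langle \Phi_\zeta : \zeta < \kappa \rangle \in M$ of
predictors in which every member of $\mc{S}$ appears.
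If $\Phi_\zeta$ is not sound, let $h(\zeta) < \tau$ be a place at which
it errs on $x$.
Otherwise let $h(\zeta) := 0$.
Since $\tau \ge \mu$ is regular, the Slalom Lemma gives a
$d : \kappa \to \tau$ in $M$ such that $h(\zeta) < d(\zeta)$ for all
$\zeta$.
For $s$ of length $u$, put
$$\Psi(s) := \bigcup \{ \Phi_\zeta(s) : d(\zeta) \le u
\mbox{ and } \Phi_\zeta \mbox{ never errs on } s \}.$$
This definition does not mention $x$, so $\Psi \in M$.
When $s = x \res u$, the predictors which contribute to the union are
exactly the sound $\Phi_\zeta$ with $d(\zeta) \le u$.
Both conclusions follow.
\end{proof}

\section{Main Theorem}

Call two functions with domain $\tau$ \defemp{eventually different} iff
the set on which they agree is bounded in $\tau$.

\begin{lemma}[Main Lemma]
\label{mainlemma}
Let $\mu \le \tau \le \kappa$ with $\mu$ and $\tau$ regular.
Suppose there is a $\kappa$-covered $\lambda$ such that
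$\mf{d}(\kappa,\mu) \le \lambda < 2^\kappa$.
Then there are $\kappa^+$ pairwise eventually different functions from
$\tau$ to ${^{<\mu} 2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{stepup} we have $\lambda < 2^\mu$, so we are in the
situation of Section~4.
We define sound predictors $\Phi_j, \Phi_j^+ \in M$ by recursion on
$j < \kappa^+$.
Get $\Phi_j$ by applying Lemma~\ref{merge} to
$\{ \Phi_i^+ : i < j \}$, and then get $\Phi_j^+$ by applying
Lemma~\ref{improve} to $\Phi_j$.
For each $u < \tau$, pick
$$t_j(u) \in \Phi_j^+(x \res u) - \Phi_j(x \res u).$$
Suppose $i < j$.
For all large $u$, the set $\Phi_j(x \res u)$ contains $t_i(u)$,
and it never contains $t_j(u)$.
So $t_i$ and $t_j$ are eventually different.
\end{proof}

\begin{theorem}[Main Theorem]
\label{main}
Let $\mu$ be regular and $\kappa \ge (2^{<\mu})^{++}$.
If $\lambda$ is $\kappa$-covered and $\mf{d}(\kappa,\mu) \le \lambda$,
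then $2^\kappa \le \lambda$.
\end{theorem}
\begin{proof}
Suppose not.
Let $\sigma := 2^{<\mu}$ and apply the Main Lemma with
$\tau := \sigma^{++}$.
Take $\sigma^+$ of the resulting functions.
They form only $\sigma^+$ pairs, so there is a single $u < \tau$ at
which they all take different values.
This is impossible because $|{^{<\mu} 2}| = \sigma$.
\end{proof}

\begin{cor}
\label{maincor}
Let $\mu$ be regular and $\kappa \ge (2^{<\mu})^{++}$
(for example, $\mu = \omega$ and $\kappa \ge \aleph_2$).
\begin{itemize}
\item $\mf{d}(\kappa,\mu) \ge \min \{ 2^\kappa, \kappa^{+\omega+1} \}$.
\item If there is no inner model with a measurable cardinal, then
$\mf{d}(\kappa,\mu) = 2^\kappa$.
\end{itemize}
\end{cor}
\begin{proof}
Let $\lambda := \mf{d}(\kappa,\mu)$, and recall that
$\cf(\lambda) > \kappa$.
If $\lambda < \kappa^{+\omega+1}$, then $\lambda = \kappa^{+n}$ for some
$0 < n < \omega$, so $\lambda$ is $\kappa$-covered.
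It is also $\kappa$-covered if there is no inner model with a measurable
cardinal.
In either case Theorem~\ref{main} gives $\lambda = 2^\kappa$.
\end{proof}

For singular $\kappa$, let $\mf{d}_\kappa$ be the cofinality of
${^\kappa \kappa}$ under domination outside a set of size less than
$\kappa$.

\begin{cor}
\label{singular}
If $\kappa > \cf(\kappa) = \omega$ and $\mf{d}_\kappa < 2^\kappa$,
then there is an inner model with a measurable cardinal.
\end{cor}
\begin{proof}
It suffices to show $\mf{d}(\kappa,\omega) \le \mf{d}_\kappa$.
Fix infinite cardinals $\kappa_0 < \kappa_1 < \cdots$ with limit
$\kappa$.
For $g : \kappa \times \kappa \to \kappa$ and $n < \omega$, let $g_n(u)$
be the least $k$ such that
$|\{ v : g(u,v) \le \kappa_k \}| \ge \kappa_n$.
Given $f : \kappa \to \omega$, if $g$ dominates
$(u,v) \mapsto \kappa_{f(u)}$ outside a set of size less than
$\kappa_n$, then $g_n$ dominates $f$.
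\end{proof}

The Main Lemma also applies to the original problem of Jech and Prikry.

\begin{cor}
\label{chang}
Assume Chang's Conjecture.
If $\lambda$ is $\aleph_1$-covered and
$\mf{d}(\omega_1,\omega) \le \lambda$, then $2^{\aleph_1} \le \lambda$.
\end{cor}
\begin{proof}
Otherwise the Main Lemma gives $\aleph_2$ pairwise eventually different
functions from $\omega_1$ to a countable set.
Color each pair of them by a countable ordinal beyond which they
disagree.
By Chang's Conjecture, there are $\aleph_1$ of the functions whose pairs
receive only countably many colors.
These functions take $\aleph_1$ different values at any ordinal above
those colors, a contradiction.
\end{proof}

\section{Thinning}

We now work toward the result about $\mf{u}(\omega_1)$.
In this section we derive the following property from a small
ultrafilter base.

\begin{definition}
A cardinal $\lambda > \aleph_1$ is \defemp{thinning} iff there is a
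family $\mc{D} \subseteq [\lambda]^{\aleph_1}$ of size at most $\lambda$
such that every uncountable subset of $\lambda$ contains a member of
$\mc{D}$.
\end{definition}

Equivalently, some (or every) $\lambda$-model $M$ has the following
property:
\begin{itemize}
\item[(T)] If $Z$ is small in $M$, then each uncountable subset of $Z$
has a subset of size $\aleph_1$ which is in $M$.
\end{itemize}
We will often apply (T) to the graph of a function, to get an
uncountable restriction of it in $M$.

In this section, $\lambda$ is $\aleph_1$-covered and $M$ is a
$\lambda$-model.
Fix in $M$ a sequence of surjections $e_\delta : \omega \to \delta$ for
$0 < \delta < \omega_1$, and a sequence of increasing cofinal maps
$\ell_\delta : \omega \to \delta$ for limit $\delta < \omega_1$.
For uncountable $B \subseteq \omega_1$, write
$$n_B(\xi) := \min (B - (\xi+1))
\quad \mbox{and} \quad
p_B(\xi) := \sup (B \cap \xi).$$
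Say that $J \subseteq \omega_1$ is \defemp{caught} iff there is an
$H \in M$ such that for each $\xi < \omega_1$, $H(\xi)$ is a finite
subset of $\omega_1 - \xi$ which meets $J$.

\begin{lemma}
\label{criterion}
Assume the following:
\begin{itemize}
\item[a)] each $A \subseteq \omega_1$ contains, or is disjoint from,
an uncountable subset of $\omega_1$ which is in $M$;
\item[b)] each uncountable $J \subseteq \omega_1$ is caught.
\end{itemize}
Then $\lambda$ is thinning.
\end{lemma}
\begin{proof}
By $(\mathrm{C}_{\aleph_1})$, it suffices to find an uncountable subset
in $M$ of a given uncountable $J \subseteq \omega_1$.
Let $H$ witness that $J$ is caught, and let $I \in M$ be an uncountable
set on which $|H(\xi)|$ is constant.
Color $\xi \in I$ by the position of $\min(H(\xi) \cap J)$ in $H(\xi)$.
There are finitely many colors.
Using bijections in $M$, we can apply a) inside any uncountable subset
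of $\omega_1$ in $M$.
Doing this finitely many times gives an uncountable $I' \subseteq I$ in
$M$ on which the color is some fixed $m$.
The $m$-th elements of the sets $H(\xi)$ for $\xi \in I'$ form the
desired subset of $J$.
\end{proof}

\begin{proposition}
\label{ultrathin}
If $\lambda$ is $\aleph_1$-covered and $\mf{u}(\omega_1) \le \lambda$,
then $\lambda$ is thinning.
\end{proposition}
\begin{proof}
Fix a uniform ultrafilter $U \in M$ on $\omega_1$ with a base $\mc{B}$
which is small in $M$.
``For most $\alpha$'' will mean for a set of $\alpha$ in $U$.
Condition a) of Lemma~\ref{criterion} holds because
$\mc{B} \subseteq M$.
We prove b) in four steps.

\smallskip
\textit{Step 1: Every club in $\omega_1$ contains a club which is in
$M$.}
First suppose there is a club $C$ such that for each $B \in \mc{B}$,
the set
$$\{ \delta \in C : n_B(\delta) \le n_C(\delta) \}$$
is stationary.
By elementarity we may take $C \in M$.
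Each $\delta$ in the displayed set equals $p_C(n_B(\delta))$, so
$p_C[B]$ is stationary.
Given a club $D$, the set $p_C^{-1}[D]$ therefore meets every member of
$\mc{B}$.
Hence it is in $U$ and contains some $B \in \mc{B}$.
The closure of $p_C[B]$ is a club in $M$ which is contained in $D$.

Now suppose there is no such $C$.
Given a club $C_0$, we can recursively choose $B_k \in \mc{B}$ and clubs
$C_{k+1} \subseteq C_k$ for $k < \omega$ so that
$$(\forall \delta \in C_{k+1})\, n_{C_k}(\delta) < n_{B_k}(\delta).$$
Let $\alpha > \min \bigcap_k C_k$ be a limit point of every $B_k$.
We claim that $\alpha \in C_0$.
The ordinals $p_{C_k}(\alpha) \in C_k$ do not increase with $k$, so
there are $k$ and $\delta$ such that
$\delta = p_{C_k}(\alpha) = p_{C_{k+1}}(\alpha)$.
If $\delta < \alpha$, then
$n_{B_k}(\delta) < \alpha \le n_{C_k}(\delta)$, contrary to
$\delta \in C_{k+1}$.
So $\alpha = \delta \in C_0$.

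By $(\mathrm{C}_{\aleph_1})$, all the $B_k$ appear in an
$\omega_1$-sequence in $M$ of members of $\mc{B}$.
Take the diagonal intersection of the sets of limit points of these
members.
This is a club in $M$, and by the claim a final segment of it is
contained in $C_0$.
This completes Step 1.

It follows that each $h : \omega_1 \to \omega_1$ is strictly dominated
by a function in $M$, namely $n_D$ for a club $D \in M$ of closure
points of $h$.
Combining this with $(\mathrm{C}_{\aleph_1})$, we get:
\begin{itemize}
\item[$(*)$] If $Z$ is small in $M$ and $h : \omega_1 \to Z$, then there
is a $W : \omega_1 \to [Z]^{\le \aleph_0}$ in $M$ such that
$h(\delta) \in W(\delta)$ for all $\delta$.
\end{itemize}
For the remaining steps, assume towards a contradiction that
$J \subseteq \omega_1$ is uncountable and not caught.

\smallskip
\textit{Step 2: We have $\mf{d}(\omega,\omega) \le \lambda$.
Also, there is a sequence
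$\langle E_\alpha : \alpha < \omega_1 \rangle \in M$ of finite sets of
countable limit ordinals such that each limit $\delta < \omega_1$ is in
$E_\alpha$ for most $\alpha$.}
Fix $g \in M$ with $n_J(\xi) < g(\xi) < \omega_1$ for all $\xi$, and
choose $f : \omega_1 \to \omega$ such that
$e_{g(\xi)}(f(\xi)) = n_J(\xi)$.
Then $f$ is unbounded on every uncountable $I \subseteq \omega_1$ in
$M$.
Indeed, if $f < m$ on $I$, then
$H(\xi) := e_{g(n_I(\xi))}[m] - \xi$ witnesses that $J$ is caught.

Consequently, for each $\pi : \omega_1 \to \omega$ in $M$ and each
$d : \omega \to \omega$ (not necessarily in $M$),
\begin{equation}
\label{huge}
d(\pi(\alpha)) < f(\alpha) \mbox{ for most } \alpha.
\end{equation}
Otherwise $f \le d \circ \pi$ on some $B \in \mc{B}$, and then $f$ is
bounded on each of the sets $B \cap \pi^{-1}\{n\} \in M$, one of which
is uncountable.

Given $\delta < \omega_1$, apply (\ref{huge}) with $d$ the identity and
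$\pi(\alpha) := \min e_\alpha^{-1}\{\delta\}$ for $\alpha > \delta$.
This shows that $\delta$ is in the finite set $e_\alpha[f(\alpha)]$ for
most $\alpha$.
So a sequence $\langle E_\alpha : \alpha < \omega_1 \rangle$ as required
exists, and by elementarity there is one in $M$.

Each $n < \omega$ satisfies $n \le |E_\alpha|$ for most $\alpha$.
So for $B \in \mc{B}$ we may define
$$d_B(n) := \min \{ f(\alpha) : \alpha \in B
\mbox{ and } n \le |E_\alpha| \}.$$
By (\ref{huge}) with $\pi(\alpha) := |E_\alpha|$, each increasing
$d : \omega \to \omega$ is dominated by some $d_B$.
Thus $\mf{d}(\omega,\omega) \le \lambda$.

\smallskip
\textit{Step 3: There is a family
$\langle D^\delta_\alpha : \alpha < \omega_1,\, \delta \in E_\alpha
\rangle \in M$ such that each $D^\delta_\alpha$ is a finite subset of
$\delta$ lying above all members of $E_\alpha \cap \delta$, and such
that if $\delta$ is a limit point of $J$, then $D^\delta_\alpha$ meets
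$J$ for most $\alpha$.}
Fix a dominating family in ${^\omega \omega}$ which is small in $M$.
For each limit point $\delta$ of $J$, choose $d_\delta$ from this family
so that $e_\delta[d_\delta(n)] - \ell_\delta(n)$ meets $J$ for all $n$.
Any countably many functions in ${^\omega \omega}$ are eventually
dominated by a single one.
So by $(*)$, there is a sequence
$\langle d^*_\delta : \delta < \omega_1 \rangle \in M$ such that
$d^*_\delta$ eventually dominates $d_\delta$ whenever the latter is
defined.
For $\delta \in E_\alpha$, let $n \ge |E_\alpha|$ be least such that
$E_\alpha \cap \delta \subseteq \ell_\delta(n)$, and put
$$D^\delta_\alpha := e_\delta[d^*_\delta(n)] - \ell_\delta(n).$$
This works because, for a fixed $\delta$, the number $n$ exceeds any
given bound for most $\alpha$.

\smallskip
\textit{Step 4: The contradiction.}
Say that $\delta$ is \defemp{active at} $\alpha$ iff
$\delta \in E_\alpha$ and $D^\delta_\alpha$ meets $J$.
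Fix disjoint stationary sets $S_0, S_1 \in M$.
For $i < 2$, let $A_i$ be the set of $\alpha$ such that some ordinal is
active at $\alpha$ and the largest such ordinal is in $S_i$.
The sets $A_0$ and $A_1$ are disjoint, so we may fix $i < 2$ and
$B \in \mc{B}$ with $B \cap A_i = \emptyset$.

Each limit point $\delta$ of $J$ is active at some $\alpha \in B$.
So by Fodor's Lemma, there is a $\gamma \in J$ for which
$$S := \{ \delta \in S_i : (\exists \alpha \in B)\,
\delta \in E_\alpha \mbox{ and } \gamma \in D^\delta_\alpha \}$$
is uncountable.
The definition of $S$ does not mention $J$, so $S \in M$.
Working in $M$, choose for each $\xi < \omega_1$ an ordinal
$\delta_\xi \in S - \xi$ and an $\alpha_\xi \in B$ which witnesses
$\delta_\xi \in S$.
Put
$$H(\xi) := \bigcup \{ D^\delta_{\alpha_\xi} :
\delta \in E_{\alpha_\xi} \mbox{ and } \delta > \delta_\xi \}.$$
Then $H \in M$, and each $H(\xi)$ is a finite subset of
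$\omega_1 - \xi$.
Since $J$ is not caught, some $H(\xi)$ is disjoint from $J$.
So nothing above $\delta_\xi$ is active at $\alpha_\xi$.
On the other hand, $\delta_\xi$ is active at $\alpha_\xi$ because
$\gamma \in J$.
Hence $\alpha_\xi \in B \cap A_i$, a contradiction.
\end{proof}

We can also get thinning from domination together with reaping on
$\omega$.

\begin{proposition}
\label{domthin}
If $\lambda$ is $\aleph_1$-covered and
$\mf{d}(\omega_1,\omega), \mf{r} \le \lambda$, then $\lambda$ is
thinning.
\end{proposition}
\begin{proof}
Condition b) of Lemma~\ref{criterion} follows by applying the Slalom
Lemma to $n_J$.
For a), fix $A \subseteq \omega_1$.
Call a set homogeneous iff it is contained in $A$ or disjoint from $A$.
Fix a family $\mc{R}$ as in the definition of $\mf{r}$ which is small in
$M$.
For each limit $\delta$, there is an $R \in \mc{R}$ such that
$\ell_\delta[R]$ is homogeneous.
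By the Slalom Lemma, there is a sequence in $M$ of finite families
$\mc{K}_\delta$ of cofinal subsets of $\delta$ such that each
$\mc{K}_\delta$ has a homogeneous member.

Choose a finite $F_\delta \subseteq \delta$ which meets every nonempty
set of the form $K \cap A$ or $K - A$ with $K \in \mc{K}_\delta$.
By the Slalom Lemma again, we may enlarge the sets $F_\delta$ so that
their sequence is in $M$.
By Fodor's Lemma, $F_\delta$ is a fixed set $F$ for all $\delta$ in some
uncountable $S \in M$.
For $\delta \in S$ and $K \in \mc{K}_\delta$, we have $K \subseteq A$
iff $K \cap F \subseteq A \cap F$.
Since $A \cap F \in M$, the union of all such $K$ which are contained in
$A$ is in $M$.
Likewise, the union of all such $K$ which are disjoint from $A$ is in
$M$.
One of these two unions is uncountable.
\end{proof}

\section{The Case of $\omega_1$}

\begin{lemma}
\label{thinup}
If $\lambda$ is thinning and $2^{\aleph_0} \le \lambda$, then
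$2^{\aleph_1} \le \lambda$.
\end{lemma}
\begin{proof}
Fix a $\lambda$-model $M$.
The set ${^{<\omega_1} 2}$ is small in $M$.
By (T), for each $b \in {^{\omega_1} 2}$, some uncountable set of
initial segments of $b$ is in $M$.
So $b \in M$.
\end{proof}

It remains to bound $2^{\aleph_0}$.
Assuming that it is large, we will build $\aleph_1$ functions which are
independent of one another, and none of which can be predicted from its
own past.
Reaping and thinning will force linear equations to hold between these
functions.
Independence will turn the equations into a prediction.

\begin{proposition}
\label{continuum}
Let $\lambda \ge \aleph_3$ be thinning and $\aleph_0$-covered.
If $\mf{r} \le \lambda$, then $2^{\aleph_0} \le \lambda$.
\end{proposition}
\begin{proof}
Assume $2^{\aleph_0} > \lambda$.
Fix $\lambda$-models $M_i$ for $i < \omega_3$ such that
$\langle M_j : j < i \rangle \in M_i$.
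So $M_j$ is small in $M_i$ whenever $j < i$.
Their union $N$ has size $\lambda$.

Let $R := \omega_2 \times \omega$.
Say that $c : R \to 2$ is \defemp{unpredictable over} a set $Q$ iff
there are no $u < \omega_2$ and
$s : \omega \times \omega \to u \times \omega$ in $Q$ such that
$$(\forall k < \omega)\, c(u,k) = \lim_{m \to \infty} c(s(k,m)).$$
Once $c \res (u \times \omega)$ is given, each $s$ rules out at most one
value for the real $\langle c(u,k) : k < \omega \rangle$.
So by recursion on $u$, we may fix a $c$ which is unpredictable over
$N$.
Let $\mc{Y} := [R]^{\le \aleph_1} \cap M_0$.

\smallskip
\textit{Step 1: There is an $i_0 < \omega_3$ such that for all
$Y \in \mc{Y}$, if $c \res Y \in N$, then $c \res Y \in M_{i_0}$.}
Fix a countable $W \subseteq R$.
We first show that some $i$ works for all $Y \in \mc{Y}$ contained in
$W$.
If not, then for each $i < \omega_3$ choose $Y_i \in \mc{Y}$ and
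$t(i) > i$ such that
$$Y_i \subseteq W \quad \mbox{and} \quad
c \res Y_i \in M_{t(i)} - M_i.$$
Let $\nu_i < \lambda$ be the index of $c \res Y_i$ under the least
bijection from $\lambda$ to $M_{t(i)}$.
Take $K \subseteq \omega_3 - \{0\}$ of order type $\omega_1$ such that
$t(i) < j$ whenever $i < j$ are in $K$.
By (T), we may shrink $K$ so that
$$\langle (Y_i, t(i), \nu_i) : i \in K \rangle \in M_1.$$
Since $W$ is countable, there is a $j \in K$ with
$Y_j \subseteq \bigcup_{i \in K \cap j} Y_i$.
The sequence $\langle c \res Y_i : i \in K \cap j \rangle$ is definable
from $\langle M_i : i < j \rangle$ and the displayed sequence, so it is
in $M_j$.
Hence $c \res Y_j \in M_j$, a contradiction.

There is a cofinal subset of $[R]^{\aleph_0}$ of size $\aleph_2$.
So a single $i < \omega_3$ works for all countable $Y \in \mc{Y}$.
Now suppose that $Y \in \mc{Y}$ is uncountable and $c \res Y \in N$.
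In $M_0$, write $Y$ as an increasing union of countable sets $Y^\alpha$
for $\alpha < \omega_1$.
Each $c \res Y^\alpha$ is in $N$, and therefore in $M_i$.
By (T), the function $\alpha \mapsto c \res Y^\alpha$ has an uncountable
restriction in $M_{i+1}$.
So $c \res Y \in M_{i+1}$, and $i_0 := i + 1$ is as required.

\smallskip
Put $P := M_{i_0}$, $P' := M_{i_0+1}$, $P'' := M_{i_0+2}$, and
$N_\xi := M_{i_0+3+\xi}$ for $\xi < \omega_1$.
Let $c_\xi : R \to 2$ be the least function which is unpredictable over
$N_\xi$ and satisfies
\begin{equation}
\label{indep}
(\forall Y \in \mc{Y})\,
c_\xi \res Y \in N_\xi \Rightarrow c_\xi \res Y \in P.
\end{equation}
Such a function exists because $c$ is one.
Since we always chose the least one,
$\langle c_\eta : \eta < \xi \rangle \in N_\xi$.

Given $\omega \le \beta < \omega_1$, say that $(u,k) \in R$ is
\defemp{$\beta$-approximable} iff there is an
$s : \omega \to u \times \omega$ in $P'$ such that
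$$(\forall \xi < \beta)\,
c_\xi(u,k) = \lim_{m \to \infty} c_\xi(s(m)).$$

\smallskip
\textit{Step 2: For each $\beta$, all but countably many members of $R$
are $\beta$-approximable.}
Suppose that $J \subseteq R$ is uncountable and has no
$\beta$-approximable member.
List $\beta$ without repetition as $\xi_0, \xi_1, \ldots$.
Fix a family $\mc{R}$ as in the definition of $\mf{r}$ which is small in
$M_0$.
All sums below are modulo $2$.
For each $r \in J$, choose $A_r \in \mc{R}$ on which the function
$$n \mapsto \sum_{l < n} c_{\xi_l}(r)$$
is constant.
Shrink $J$ so that $\min A_r$ is a fixed number $n_0$, and so that
$c_{\xi_l}$ is constant on $J$ for each $l < n_0$.
By (T), shrink it further so that $|J| = \aleph_1$ and
$\langle A_r : r \in J \rangle \in M_0$.

For $n > n_0$, let $J_n := \{ r \in J : n \in A_r \}$.
Then $J_n \in \mc{Y}$ and
\begin{equation}
\label{parity}
\sum_{n_0 \le l < n} c_{\xi_l} \res J_n = 0.
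\end{equation}
We claim that every summand in (\ref{parity}) is in $P$.
If not, let $\xi$ be the largest member of
$\{ \xi_l : n_0 \le l < n \}$ such that $c_\xi \res J_n \not\in P$.
Each of the other summands is either in $P$ or of the form
$c_\eta \res J_n$ with $\eta < \xi$.
So they are all in $N_\xi$.
By (\ref{parity}) we get $c_\xi \res J_n \in N_\xi$, and this
contradicts (\ref{indep}).

Each $r \in J$ is in $J_n$ for arbitrarily large $n$.
So for each $\xi < \beta$, the function $c_\xi \res J$ is a union of
countably many functions in $P$.
(If $\xi = \xi_l$ with $l < n_0$, it is constant and is itself in $P$.)
By $(\mathrm{C}_{\aleph_0})$, there is a countable set $\mc{H} \in P'$
of partial functions from $J$ to $2$ which contains all these pieces,
for all $\xi < \beta$.
Give $J$ the topology generated by the sets $h^{-1}\{0\}$ and
$h^{-1}\{1\}$ for $h \in \mc{H}$.
This topology is in $P'$, it has a countable base, and it makes
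$c_\xi \res J$ continuous for each $\xi < \beta$.

For each nonempty basic open set, consider the smallest first coordinate
of any of its members.
This gives countably many ordinals.
Pick $r = (u,k) \in J$ such that $u$ is none of them.
Then every neighborhood of $r$ meets $u \times \omega$, so some sequence
in $J \cap (u \times \omega)$ converges to $r$.
By elementarity there is such a sequence in $P'$.
By continuity it witnesses that $r$ is $\beta$-approximable, a
contradiction.

\smallskip
\textit{Step 3: Some $c_\xi$ is not unpredictable over $N_\xi$.}
There are only $\aleph_1$ values of $\beta$.
So by Step 2 we may fix $u < \omega_2$ such that $(u,k)$ is
$\beta$-approximable for all $k$ and all $\beta$.
Choose witnesses $s_{k,\beta} \in P'$.

Given $\sigma : \omega_1 \times \omega \to u \times \omega$, say that
$\sigma$ is \defemp{right about $k$ at $\xi$} iff
$$c_\xi(u,k) = \lim_{m \to \infty} c_\xi(\sigma(\xi,m)).$$
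For each $k$, use (T) to get an uncountable $I_k \subseteq \omega_1$
with $\langle s_{k,\beta} : \beta \in I_k \rangle \in P''$.
Put $\sigma_k(\xi,m) := s_{k,\beta}(m)$, where $\beta$ is the least
member of $I_k$ above $\xi$.
Then $\sigma_k \in P''$, and $\sigma_k$ is right about $k$ at every
$\xi < \omega_1$.
By $(\mathrm{C}_{\aleph_0})$, there is a countable set $\Sigma \in N_0$
of functions from $\omega_1 \times \omega$ to $u \times \omega$ which
contains every $\sigma_k$.

Since $\Sigma \times \omega$ is countable, we may fix $\xi < \omega_1$
so large that whenever a member of $\Sigma$ is right about some $k$ at
all $\eta < \xi$, it is right about that $k$ at all $\eta < \omega_1$.
For each $k$, let $\rho_k$ be the least member of $\Sigma$ which is
right about $k$ at all $\eta < \xi$.
The sequence $\langle \rho_k : k < \omega \rangle$ is definable from
$\Sigma$, $u$, and $\langle c_\eta : \eta < \xi \rangle$, so it is in
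$N_\xi$.
Hence so is the function $s(k,m) := \rho_k(\xi,m)$.
By the choice of $\xi$, each $\rho_k$ is right about $k$ at $\xi$.
That is,
$$(\forall k < \omega)\,
c_\xi(u,k) = \lim_{m \to \infty} c_\xi(s(k,m)).$$
This contradicts the choice of $c_\xi$.
\end{proof}

\begin{theorem}
\label{omegaone}
Let $\mf{x}$ be either $\mf{u}(\omega_1)$ or
$\max \{ \mf{d}(\omega_1,\omega), \mf{r} \}$.
If $\lambda \ge \aleph_3$ is $\aleph_1$-covered and
$\mf{x} \le \lambda$, then $2^{\aleph_1} \le \lambda$.
\end{theorem}
\begin{proof}
By Proposition~\ref{ultrathin} or Proposition~\ref{domthin}, $\lambda$
is thinning.
It is $\aleph_0$-covered because it is $\aleph_1$-covered and
$\aleph_1$ is $\aleph_0$-covered.
A uniform ultrafilter on $\omega_1$ is not countably complete, so it
projects to a nonprincipal ultrafilter on $\omega$.
This shows $\mf{r} \le \mf{u}(\omega_1)$, so $\mf{r} \le \lambda$ in
both cases.
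Now apply Proposition~\ref{continuum} and Lemma~\ref{thinup}.
\end{proof}

\begin{cor}
\label{kunen}
Let $\mf{x}$ be as in Theorem~\ref{omegaone}, and assume
$\mf{x} < 2^{\aleph_1}$.
\begin{itemize}
\item If $\mf{x} < \aleph_\omega$, then $\mf{x} = \aleph_2$ and
$2^{\aleph_0} = 2^{\aleph_1} = \aleph_3$.
\item If there is no inner model with a measurable cardinal, then
$2^{\aleph_1} = \mf{x}^+$, and either $\mf{x} = \aleph_2$ or
$\cf(\mf{x}) \le \omega_1$.
\end{itemize}
\end{cor}
\begin{proof}
We have $\mf{x} \ge \aleph_2$.
For $\mf{d}(\omega_1,\omega)$ this was shown in Section~3, and for
$\mf{u}(\omega_1)$ it holds because any $\aleph_1$ uncountable sets can
be split by a single set.

For the first bullet, Theorem~\ref{omegaone} with
$\lambda := \max \{ \mf{x}, \aleph_3 \}$ gives $\mf{x} = \aleph_2$ and
$2^{\aleph_1} = \aleph_3$.
By Section~6, $\aleph_2$ is thinning.
So Lemma~\ref{thinup} gives $2^{\aleph_0} > \aleph_2$.

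For the second bullet, apply the theorem with $\lambda := \mf{x}^+$.
If $\mf{x} \ge \aleph_3$ and $\cf(\mf{x}) > \omega_1$, we could also
apply it with $\lambda := \mf{x}$, contrary to
$\mf{x} < 2^{\aleph_1}$.
\end{proof}

\section{Necessity of Hypotheses}

The lower bound on $\kappa$ in Theorem~\ref{main} must depend on
$2^{<\mu}$ and not only on $\mu$, as Brendle \cite{Brendle} observed.
Let $\aleph_1 \le \mu \le \kappa$, and add $\kappa^{++}$ Cohen reals to
a model of GCH.
By the countable chain condition, the ground model functions still
dominate ${^\kappa \mu}$.
So $\mf{d}(\kappa,\mu) = \kappa^+ < 2^\kappa$ in the extension.

When $2^{<\mu} = \mu$, the theorem covers all $\kappa \ge \mu^{++}$,
and its conclusion can fail for $\kappa = \mu$ by \cite{Cummings}.
The only case we leave is $\kappa = \mu^+$.
There the Main Lemma shows that a failure gives $\mu^{++}$ pairwise
eventually different functions from $\mu^+$ to $\mu$.

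In Proposition~\ref{continuum}, Step 3 needs $R$ to have size
$\aleph_2$, and then Step 1 needs a chain of $\aleph_3$ models.
This is the source of the hypothesis $\lambda \ge \aleph_3$ and of the
exceptional case in Corollary~\ref{kunen}.

Finally, the proof of the Main Theorem uses covering at each limit
stage, to place the earlier predictors inside a set of size $\kappa$
which belongs to $M$.
We have not found a way around this.

\begin{question}
Does $\zfc$ alone prove $\mf{d}(\omega_2,\omega) = 2^{\aleph_2}$?
\end{question}

By Corollary~\ref{maincor}, in a counterexample we would have
$\mf{d}(\omega_2,\omega) > \aleph_\omega$, and there would be an inner
model with a measurable cardinal.

\end{document}
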